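\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{defs}[theo]{Definitions}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{exam}[theo]{Example}
\newtheorem{exas}[theo]{Examples}
\newtheorem{prob}[theo]{Problem}
\newtheorem{clas}[theo]{Classes of groups}
\newtheorem{summ}[theo]{Summary of results}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\DeclareMathOperator{\Kor}{Kor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
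\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TG}{\textsc{TG}}
\newcommand{\LCG}{\textsc{LCG}}
\newcommand{\ProLie}{\textsc{ProLie}}
\newcommand{\CPL}{\textsc{ConnProLie}}
\newcommand{\APL}{\textsc{almConnProLie}}

\title{Groups that Occur as the Common Kernel\\ of All Linear Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\Kor(G)$ be the set of elements of a topological group $G$ that act
trivially in every continuous finite-dimensional representation. We prove
that an abstract group $K$ has the form $\Kor(G)$ for a discrete group $G$
if, and only if, $\Inn(K)\le\Kor(\Aut(K))$. The same criterion describes
the finite residuals and the von Neumann kernels of discrete groups. There
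are versions for finitely generated $G$, and for arbitrary topological
groups $K$ that are open in $G$. They determine the kernels of locally
compact groups up to an abelian quotient, and the discrete and the compact
kernels of pro-Lie groups exactly. The kernels of almost connected pro-Lie
groups are precisely the groups $\RR^I\times\ZZ^J\times C$ with $C$ compact
abelian. This answers questions of Stroppel.
\end{abstract}

\section{The question and its answers}

Matrices see only a quotient of a given group $G$. The remainder is a closed
normal subgroup $\Kor(G)$, and one would like to know which groups can be
hidden in this way.

For connected Lie groups $G$, Stroppel~\cite{St} showed that exactly the
compactly generated abelian Lie groups occur. For larger classes he
collected examples and isolated counterexamples. He asked which discrete,
compact and locally compact groups occur, and expected the answer to resist
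a simple description in terms of basic examples and
constructions~\cite[9.5]{St}. We describe the groups in question by their
automorphisms instead. An element of $\Kor(G)$ is invisible in every
representation of a quotient of $G$; in particular, this applies to the
group of automorphisms that $G$ induces on $\Kor(G)$. Our main result says
that, for discrete groups and more generally for open kernels, there is no
other obstruction.

\begin{nota}
Topological groups are Hausdorff, and abstract groups carry the discrete
topology. A \emph{representation} is a continuous homomorphism into some
$\GL_d(\CC)$, and $\Kor(G)$ is the intersection of the kernels of all
representations of $G$. For an abstract group, the \emph{finite residual}
$\Res(G)$ is the intersection of the subgroups of finite index. We write
$G_0$, $G'$ and $Z(G)$ for the identity component, the commutator group and
the center, and put $\TT=\RR/\ZZ$. The symbols $\Hom$ and $\Aut$ refer to
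morphisms of topological groups, but no topology is put on $\Aut(K)$. The
natural map $\inn\colon K\to\Aut(K)$ has image $\Inn(K)$.
\end{nota}

\begin{rems}
For connected Lie groups, $\Kor(G)$ is Hochschild's universal
representation kernel~\cite{Ho}; see~\cite{Sh} for the connected locally
compact case. The model for our criterion comes from finite groups: a
finite group $K$ is the Frattini subgroup of a finite group precisely if
$\Inn(K)$ lies in the Frattini subgroup of $\Aut(K)$. Necessity is due to
Gasch\"utz and sufficiency to Eick~\cite{Ei}. We know of no earlier
criterion of this kind for $\Kor$ or $\Res$.

The difficulty is that $\Aut(K)/\Inn(K)$ may have few representations.
Replacing it by a free group repairs this, but splits the extension, and
then $K$ may become visible. We need a residually finite substitute that
still enforces the relations of $\Aut(K)$ in every representation.
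\end{rems}

\begin{clas}
As in~\cite{St}, the classes of topological, locally compact and pro-Lie
groups are called $\TG$, $\LCG$ and $\ProLie$. Discrete groups count as Lie
groups. The connected pro-Lie groups form $\CPL$, and those with $G/G_0$
compact form $\APL$. For a class $\mathcal G$, let $\Kor(\mathcal G)$
consist of the topological groups isomorphic to $\Kor(G)$ for some
$G\in\mathcal G$.
\end{clas}

\begin{summ}\quad
\begin{itemize}
\item An abstract group $K$ is $\Kor(G)$ for some discrete $G$ precisely if
  $\Inn(K)\le\Kor(\Aut(K))$. The same holds with finite residuals or von
  Neumann kernels in place of $\Kor$. See \ref{criterion} and
  \ref{variants}.
\item A topological group $K$ occurs as an open kernel precisely if every
  homomorphism $\Aut(K)\to\GL_d(\CC)$ that is continuous on $K$ kills
  $\Inn(K)$, see \ref{criterion}.
\item A countable group $K$ is the finite residual of a finitely generated
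  group precisely if $\Inn(K)\le\Res(\Gamma)$ for some finitely generated
  $\Gamma\le\Aut(K)$, see \ref{fg}.
\item Every locally compact abelian group lies in $\Kor(\LCG)$ and in
  $\Kor(\ProLie)$, see \ref{abelian}. The discrete and the compact members
  of $\Kor(\ProLie)$ are determined in \ref{discrete} and \ref{compactPL}.
\item If $K\in\LCG$ is discrete and finitely generated, or if $K'Z(K)$ is
  dense in $K$, the criterion for open kernels decides whether
  $K\in\Kor(\LCG)$. This covers all compact connected groups. See
  \ref{general} and \ref{compactLC}.
\item $\Kor(\APL)=\Kor(\CPL)$ consists of the groups
  $\RR^I\times\ZZ^J\times C$ with $C$ compact abelian, see \ref{proLie}.
  This class is closed under completed quotients but not under closed
  subgroups, see \ref{closure}.
\end{itemize}
This solves Problems 9.2, 9.3, 9.4 and the first two parts of Problem 9.5
in~\cite{St}, and its third and fourth parts for pro-Lie groups. For the
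rest of Problem 9.5 the answer is not complete: in general our necessary
and our sufficient condition differ by an abelian quotient, see
\ref{general} and Section~\ref{open}. Problem 9.1 is not treated here.
Results quoted from the literature are stated in \ref{known} and in
Section~\ref{appendix}.
\end{summ}

\section{Basic results}

We first record what we use from~\cite{St}, and then derive the necessary
conditions.

\begin{prop}[{\cite[2.1, 2.2, 2.7, 3.4, 4.5, 4.8, 5.1, 6.3]{St}}]\label{known}\quad
\begin{enumerate}
\item Continuous homomorphisms $G\to H$ map $\Kor(G)$ into $\Kor(H)$. If
  $N\le\Kor(G)$ is closed and normal in $G$ then $\Kor(G/N)=\Kor(G)/N$.
  The functor $\Kor$ commutes with products and is trivial on compact
  groups.
\item If $L$ is a Lie group with finitely many components then
  $\Kor(L)=\Kor(L_0)$. This is a compactly generated abelian Lie group,
  central in $L_0$.
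\item Each group $\RR^I\times\ZZ^J\times C$ with $C$ compact abelian lies
  in $\Kor(\CPL)$.
\end{enumerate}
\end{prop}

\begin{defs}
Let $K$ be a topological group and let $\Inn(K)\le\Gamma\le\Aut(K)$. A
homomorphism $\sigma\colon\Gamma\to\GL_d(\CC)$ is \emph{admissible} if
$\sigma\circ\inn$ is continuous. Put
\[
  H_\Gamma(K):=\bigcap_{\sigma\text{ admissible}}\ker(\sigma\circ\inn),
  \qquad H(K):=H_{\Aut(K)}(K).
\]
These are closed normal subgroups of $K$, with
$Z(K)\le H_\Gamma(K)\le H(K)$. If $K$ is discrete then
$H_\Gamma(K)=\inn^{-1}(\Kor(\Gamma))$.
\end{defs}

\begin{lemm}\label{necessary}
Let $K$ be a normal subgroup of $G\in\TG$, and let $\Gamma\le\Aut(K)$
contain the image of the conjugation action $\kappa\colon G\to\Aut(K)$.
\begin{enumerate}
\item If $K$ or its centralizer is open in $G$ then
  $K\cap\Kor(G)\le H_\Gamma(K)$.
\item In any case, $[K\cap\Kor(G),K]\le H_\Gamma(K)$.
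\end{enumerate}
\end{lemm}
\begin{proof}
Let $\sigma$ be admissible, and put $\rho=\sigma\circ\inn$. In case~(a),
the homomorphism $\sigma\circ\kappa$ is continuous on an open subgroup. So
it is a representation of $G$, and kills $\Kor(G)$.

For~(b), let $\mathcal A$ be the linear span of $\rho(K)$. Conjugation by
$\sigma(\kappa(g))$ is a linear map $\tau(g)$ of $\mathcal A$ with
$\tau(g)\rho(k)=\rho(gkg^{-1})$. The right-hand side is continuous in $g$,
and $\mathcal A$ has a basis inside $\rho(K)$. Thus $\tau$ is a
representation of $G$. For $x\in K\cap\Kor(G)$ we get $\tau(x)=1$, which
says that $\rho(x)$ commutes with $\rho(K)$.
\end{proof}

\section{Open kernels}

We shall identify each relator of $\Gamma$ with an elementary matrix in its
own copy of $\SL_n(\ZZ)$. Representations of small degree must then respect
the relator, while finite quotients of large order need not. Let $e_{ij}$
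be the elementary matrix with an additional entry $1$ at position $(i,j)$.

\begin{lemm}\label{small}
For each $d$ there is $n\ge5$ such that every homomorphism
$\rho\colon\SL_n(\ZZ)\to\GL_d(\CC)$ kills $e_{12}$.
\end{lemm}
\begin{proof}
For large $n$, the group of even permutation matrices is simple and does
not embed in $\GL_d(\CC)$, by \ref{Alinear}. So it lies in $\ker\rho$. It
permutes the $e_{ij}$ transitively by conjugation, whence
$\rho(e_{12})=\rho(e_{23})=\rho(e_{13})$. Now $e_{13}=[e_{12},e_{23}]$
gives $\rho(e_{13})=1$.
\end{proof}

\begin{defs}\label{star}
Suppose that a group $P$ shares a subgroup $U_r$ with each member of a
family $(L_r)_{r\in R}$ of groups. The \emph{star product} with
\emph{center} $P$ and \emph{leaves} $L_r$ is the free product of all these
groups with the $U_r$ amalgamated. An expression
$f_0s_1f_1\cdots s_kf_k$ with $f_i\in P$ and
$s_i\in L_{r_i}\smallsetminus U_{r_i}$ is \emph{reduced} if
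$f_i\notin U_{r_i}$ whenever $0<i<k$ and $r_i=r_{i+1}$. By the normal form
theorem~\cite[I.5]{Se}, the groups $P$ and $L_r$ embed in the star product,
every element has a reduced expression, and a reduced expression with
$k\ge1$ is not trivial.
\end{defs}

\begin{lemm}\label{RF}
Let $(w_r)_{r\in R}$ be any family of non-trivial elements of a free group
$F$, and let $n\ge3$. Form the star product $Q$ with center $F$ and leaves
$L_r\cong\SL_n(\ZZ)$, identifying $w_r$ with $e_{12}\in L_r$. Then $Q$ is
residually finite.
\end{lemm}
\begin{proof}
For an epimorphism $\varphi$ from $F$ onto a finite group $\Phi$, let
$m(r)$ be the order of $\varphi(w_r)$. The matrix $e_{12}$ has order $m(r)$
in $\SL_n(\ZZ/m(r)\ZZ)$. So we can form the star product $Q_\varphi$ with
center $\Phi$ and these finite groups as leaves, identifying
$\varphi(w_r)$ with $e_{12}$. There is an obvious homomorphism
$Q\to Q_\varphi$.

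We claim that $Q_\varphi$ is residually finite; the argument is the usual
one, cf.~\cite[II.2.6]{Se}. Since $m(r)\le|\Phi|$, the orders of $\Phi$ and
of all leaves have a common multiple $M$. Let $\Phi$ act freely on a set of
$M$ points. Any two free actions of a finite group on this set are
equivalent. So the action of $\langle\varphi(w_r)\rangle$ extends to a free
action of the $r$th leaf. We obtain a homomorphism $Q_\varphi\to\Sym(M)$
that is injective on the center and on all leaves. Its kernel acts freely
on the Bass--Serre tree, and is therefore free. Thus $Q_\varphi$ is
virtually free, and the claim follows.

Now let $q=f_0s_1\cdots s_kf_k$ be a reduced expression for a non-trivial
element of $Q$. Each matrix $s_i-1$ has a non-zero entry $a_i$ at a
position other than $(1,2)$. By \ref{Afree} we can choose $\varphi$ such
that
\begin{itemize}
\item $m(r_i)>|a_i|$ for $1\le i\le k$,
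\item $\varphi(f_i)\notin\langle\varphi(w_{r_i})\rangle$ whenever $0<i<k$
  and $r_i=r_{i+1}$,
\item $\varphi(f_0)\ne1$ if $k=0$.
\end{itemize}
Indeed these are finitely many conditions, and each persists when
$\ker\varphi$ is made smaller. The expression remains reduced in
$Q_\varphi$, so $q$ survives there.
\end{proof}

\begin{theo}\label{main}
Let $K$ be a topological group, and let $\Inn(K)\le\Gamma\le\Aut(K)$. There
is a topological group $G$ containing $K$ as an open normal subgroup, and
inducing $\Gamma$ on it, such that $G/K$ is residually finite and
\[
  \Kor(G)=H_\Gamma(K).
\]
\end{theo}
\begin{proof}
Let $F$ be the free group on the set $\Gamma$ and one more letter $t$. It
acts on $K$, with $t$ acting trivially. Put $E=K\rtimes F$. The conjugation
action $\kappa\colon E\to\Gamma$ is surjective, and its kernel $C$ is the
centralizer of $K$. Put $R=C\smallsetminus K$. This set generates $C$,
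because it contains $t$ and $zt$ for each $z\in C\cap K$. For $r\in R$, the
image $w_r$ of $r$ in $F$ is not trivial. So $K$ and $r$ generate the
direct product $K\times\langle r\rangle\cong K\times\ZZ$.

For $n\ge5$, let $E_n$ be the star product whose center is a copy of $E$
and whose leaves are copies of $K\times\SL_n(\ZZ)$, one for each $r\in R$.
In the $r$th leaf we identify $K\times\langle e_{12}\rangle$ with
$K\times\langle r\rangle$, by the identity on $K$ and $e_{12}\mapsto r$.
Let $G$ be the free product of all $E_n$ with $K$ amalgamated.

Then $K$ is a normal subgroup of $G$, and $G$ induces $\Gamma$ on it. As
$\Gamma$ consists of topological automorphisms, there is a unique group
topology on $G$ in which $K$, with its given topology, is open. The
quotient $G/K$ is the free product of the groups $E_n/K$. These are
residually finite by \ref{RF}, and so is $G/K$ by \ref{Afree}. Hence
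$\Kor(G)\le K$, and \ref{necessary}(a) gives $\Kor(G)\le H_\Gamma(K)$.

Conversely, let $\rho\colon G\to\GL_d(\CC)$ be a representation. Choose $n$
as in \ref{small}, and consider the copy of $E$ inside $E_n$. There $\rho$
kills every $r\in R$, and therefore $C$. So $\rho|_E=\sigma\circ\kappa$ for
a homomorphism $\sigma\colon\Gamma\to\GL_d(\CC)$. Since
$\sigma\circ\inn=\rho|_K$ is continuous, $\sigma$ is admissible. Thus
$\rho$ kills $H_\Gamma(K)$.
\end{proof}

\begin{coro}\label{criterion}
For a topological group $K$ the following are equivalent.
\begin{enumerate}
\item There is $G\in\TG$ such that $\Kor(G)$ is open and isomorphic to $K$.
\item $K$ is an open normal subgroup of some $G\in\TG$ with $K\le\Kor(G)$.
\item $H(K)=K$.
\end{enumerate}
In particular, an abstract group $K$ is isomorphic to $\Kor(G)$ for some
discrete group $G$ if, and only if, $\Inn(K)\le\Kor(\Aut(K))$.
\end{coro}
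\begin{proof}
Clearly (a) implies (b). Then \ref{necessary}(a) gives (c), and \ref{main}
leads back to (a).
\end{proof}

\begin{rema}\label{variants}
We may admit only homomorphisms with finite image, or only unitary ones,
both in the definition of $\Kor$ and in that of $H_\Gamma$. The proofs of
\ref{necessary}(a) and \ref{main} do not change, because $G/K$ is
residually finite and $\sigma(\Gamma)\le\rho(G)$. Thus an abstract group
$K$ is the finite residual of some group precisely if
$\Inn(K)\le\Res(\Aut(K))$. The corresponding statement holds for the von
Neumann kernel, that is, the common kernel of the finite-dimensional
unitary representations.
\end{rema}

\begin{exas}\label{examples}
All groups in these examples are discrete.
\begin{enumerate}
\item If $K$ is finitely generated and residually finite then $\Aut(K)$ is
  residually finite (\ref{Afree}). So $K$ is a kernel only if it is
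  abelian.
\item The group $\Sym(\NN)$ has only trivial representations. Indeed, large
  alternating groups acting freely on $\NN$ lie in the kernel, and a
  permutation with infinite support generates $\Sym(\NN)$ as a normal
  subgroup. So the finitary symmetric group is a kernel, although its sign
  character is invariant under all automorphisms.
\item The free group $K$ of countably infinite rank is a kernel. By~(b), a
  representation $\sigma$ of $\Aut(K)$ kills the permutations of any basis.
  So $\sigma\circ\inn$ is constant on each basis. Comparing the bases
  $x_1,x_2,x_3,\dots$ and $x_1,x_1x_2,x_3,\dots$ shows that it is trivial.
\end{enumerate}
\end{exas}

\section{Finitely generated groups}

The groups built in \ref{main} are far from finitely generated. For
finitely generated groups we have $\Kor=\Res$ by \ref{Alinear}, and we
replace the star products by small cancellation. The shape of our relators
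is taken from Rips~\cite{Ri}. The inductive method of keeping an infinitely
presented group residually finite appears in Osajda's work~\cite{Os}.

\begin{lemm}\label{relators}
Let $X$ be a finite generating set of a group $\Gamma$, and let
$\gamma_1,\gamma_2,\ldots\in\Res(\Gamma)$. Let $F$ be free on $X$ and two
more letters $a,b$, and map $F$ onto $\Gamma$ with $a,b\mapsto1$. Then
there are $r_1,r_2,\ldots\in F$ with the following properties.
\begin{enumerate}
\item $r_i$ maps to $\gamma_i$, and lies in every subgroup of index at most
  $i$ in $F$.
\item The $r_i$ satisfy $C'(1/6)$, and none of them is a proper power.
\item $Q=F/\langle\!\langle r_1,r_2,\dots\rangle\!\rangle$ is residually
  finite.
\end{enumerate}
\end{lemm}
\begin{proof}
Suppose that $r_1,\dots,r_{i-1}$ and normal subgroups $H_1,\dots,H_{i-1}$
of finite index in $F$ have been chosen. Take a normal subgroup $F_i$ of
finite index $e$ that is contained in these $H_j$ and in all subgroups of
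index at most $i$. The image of $F_i\cap\langle X\rangle$ has finite index
in $\Gamma$. So some reduced word $w_i\in F_i\cap\langle X\rangle$ maps to
$\gamma_i$. Choose $s\ge100$ such that $es$ exceeds the length of $w_i$ and
all exponents of $a$ used so far. Put
\[
  r_i=w_i\,a^{e(s+1)}b^e\,a^{e(s+2)}b^e\cdots a^{e(s+100)}b^e\in F_i .
\]
Then (a) holds.

The exponent of a maximal power of $a$ determines the relator, its
orientation and the position in it. So $r_i$ is not a proper power, and no
piece contains a maximal power of $a$ together with both neighboring
letters. A piece of $r_i$ therefore lies within two consecutive powers of
$a$ and the gap between them. Each of these three parts has length at most
$2es$, while $r_i$ is longer than $100es$. This gives (b).

By \ref{Asmall}, the group
$Q_i=F/\langle\!\langle r_1,\dots,r_i\rangle\!\rangle$ is residually
finite. Choose a normal subgroup $H_i$ of finite index in $F$ that contains
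$r_1,\dots,r_i$ but no word of length at most $i$ that is non-trivial in
$Q_i$. This completes the induction step.

Every $H_i$ contains all the relators, since $r_j\in F_j\le H_i$ for $j>i$.
A word of length $i$ that is non-trivial in $Q$ is non-trivial in $Q_i$,
and so survives in the finite quotient $F/H_i$ of $Q$.
\end{proof}

\begin{theo}\label{fg}
A countable group $K$ is isomorphic to $\Kor(G)=\Res(G)$ for some finitely
generated group $G$ if, and only if, there is a finitely generated group
$\Gamma\le\Aut(K)$ with $\Inn(K)\le\Res(\Gamma)$.
\end{theo}
\begin{proof}
If $K=\Res(G)$, take for $\Gamma$ the image of $G$ in $\Aut(K)$.

Conversely, let $\Gamma$ be given. Choose a sequence $k_1,k_2,\dots$ in
which every element of $K$ occurs infinitely often, and apply
\ref{relators} with $\gamma_i=\inn(k_i)$. In $E=K\rtimes F$ the elements
$c_i=k_i^{-1}r_i$ centralize $K$, and so does their normal closure $J$. We
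show that $J\cap K=1$.

The projection $E\to F$ maps $J$ onto
$N=\langle\!\langle r_1,r_2,\dots\rangle\!\rangle$. The kernel $J\cap K$ is
central in $J$, and $N$ is free. So $J\cong(J\cap K)\times N$, and
$J\cap K$ is isomorphic to the kernel of $J/J'\to N/N'$. Both $J$ and $K$
act trivially on $J/J'$. Hence $J/J'$ is a module for $E/JK=Q$, generated
by the classes of the $c_i$. These map to the classes of the $r_i$, which
form a basis of the free $\ZZ Q$-module $N/N'$ by \ref{Asmall}. So
$J/J'\to N/N'$ is an isomorphism, and $J\cap K=1$.

Thus $K$ is a normal subgroup of $G=E/J$, with $G/K=Q$. In $G$ we have
$k_i=r_i$, so $G$ is a quotient of $F$ and is finitely generated. A finite
quotient of $G$ kills $r_i$ for all large $i$, by \ref{relators}(a). It
therefore kills all of $K$. Since $Q$ is residually finite, $\Res(G)=K$.
\end{proof}

\section{Locally compact groups and pro-Lie groups}

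We now allow the kernel to be non-open. Note that the group $G$ in
\ref{main} is locally compact whenever $K$ is.

\begin{theo}\label{abelian}
Every abelian topological group $K$ is $\Kor(G)$ for a group $G$ in which
$K$ is open and central. In particular, $\Kor(\LCG)$ contains all locally
compact abelian groups, and $\Kor(\ProLie)$ contains these and all abelian
pro-Lie groups.
\end{theo}
\begin{proof}
Apply \ref{main} with $\Gamma=1$. Suppose that $K$ is a pro-Lie group, as
every locally compact abelian group is. Then $G$ is complete, because it
has a complete open subgroup. Each closed $N\le K$ with $K/N$ a Lie group
is normal in $G$, and $G/N$ is a Lie group. So $G\in\ProLie$ by
\ref{Apro}.
\end{proof}

\begin{theo}\label{general}
Let $K$ be a locally compact group.
\begin{enumerate}
\item If $H(K)=K$ then $K\in\Kor(\LCG)$.
\item If $K\in\Kor(\TG)$ then $K/H(K)$ is abelian.
\item Assume that $K'Z(K)$ is dense in $K$, or that $K$ is discrete and
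  finitely generated. Then the conditions $K\in\Kor(\TG)$,
  $K\in\Kor(\LCG)$ and $H(K)=K$ are equivalent.
\end{enumerate}
\end{theo}
\begin{proof}
Parts (a) and (b) follow from \ref{main} and \ref{necessary}(b). For~(c),
let $K=\Kor(G)$. In the first case the closed subgroup $H(K)$ contains
$K'Z(K)$, by~(b). In the second case each of finitely many generators of
$K$ has an open centralizer in $G$, so \ref{necessary}(a) applies.
\end{proof}

\begin{theo}\label{discrete}
A discrete group $K$ belongs to $\Kor(\ProLie)$ if, and only if,
$\Inn(K)\le\Kor(\Aut(K))$.
\end{theo}
\begin{proof}
The condition is sufficient by \ref{criterion}. Let $K=\Kor(G)$ with
$G\in\ProLie$. There is a closed normal subgroup $N$ such that $G/N$ is a
Lie group and $N\cap K=1$. Then $N$ centralizes $K$, and $G/N$ acts
continuously on the discrete set $K$. The open subgroup $(G/N)_0$ acts
trivially. So the centralizer of $K$ is open in $G$, and
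\ref{necessary}(a) applies.
\end{proof}

\begin{theo}\label{compactLC}
Let $K$ be a compact group in which $K'Z(K)$ is dense; for instance, let
$K$ be compact and connected. Then $K\in\Kor(\LCG)$ if, and only if, every
non-trivial irreducible character of $K/Z(K)$ has an infinite orbit under
$\Aut(K)$.
\end{theo}
\begin{proof}
By \ref{general} we have to decide whether $H(K)=K$. If $\sigma$ is
admissible then $\rho=\sigma\circ\inn$ factors through $K/Z(K)$, and is
equivalent to $\rho\circ\alpha$ for each $\alpha\in\Aut(K)$. So the
irreducible constituents of $\rho$ have finite orbits. If only the trivial
character has a finite orbit, then $\rho$ is trivial.

Conversely, let $\rho$ be the sum of a finite orbit of non-trivial
irreducible representations of $K/Z(K)$. Each $\rho\circ\alpha$ is
equivalent to $\rho$. So $\rho(k)\mapsto\rho(\alpha(k))$ extends to a
linear automorphism $\sigma(\alpha)$ of the span of $\rho(K)$, and
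$\sigma$ is admissible. The group $\rho(K)$ is not abelian, because
$K'Z(K)$ is dense. Hence $\sigma\circ\inn$ is not trivial.
\end{proof}

\begin{exam}
Let $K=\prod_jS_j$, where the $S_j$ are compact non-abelian simple groups.
Then $K\in\Kor(\LCG)$ precisely if every isomorphism type among the $S_j$
occurs infinitely often. Indeed, a non-trivial irreducible character
involves a finite, non-empty set of factors. If all types are repeated
infinitely often, permuting the factors gives an infinite orbit. If some
type occurs finitely often, the product of these factors is an
$\Aut(K)$-invariant quotient with finite outer automorphism group, and its
characters have finite orbits.
\end{exam}

For pro-Lie groups the answer is quite different.

\begin{theo}\label{compactPL}
A compact group belongs to $\Kor(\ProLie)$ if, and only if, it is abelian.
\end{theo}
\begin{proof}
One direction is in \ref{abelian}. For the other, we pass to the Lie
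quotients of a pro-Lie group. It suffices to show that a compact normal
subgroup $K$ of a Lie group $L$ is abelian if $K\le\Kor(L)$.

The adjoint representation of $L$ kills $K$. So $T=K_0$ is a torus and is
central in $K$. Put $m=|K:T|$. The transfer from $K$ to the central
subgroup $T$ is the map $x\mapsto x^m$, which is therefore a homomorphism.
Its kernel $D$ is finite and normal in $L$, and $K=TD$ because $T$ is
divisible. The group $L$ acts on $D$ through a finite discrete quotient. So
$K\le\Kor(L)$ centralizes $D$, and $K=TD$ is abelian.
\end{proof}

\section{Almost connected pro-Lie groups}

For a pro-Lie group $G$, let $\mathcal N$ be the set of closed normal
subgroups $N$ such that $G_N=G/N$ is a Lie group, and let
$\pi_N\colon G\to G_N$ be the quotient map. Since $\GL_d(\CC)$ has no small
subgroups, each representation of $G$ factors through some $\pi_N$. Hence
\begin{equation}\label{limit}
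  \Kor(G)=\bigcap_{N\in\mathcal N}\pi_N^{-1}\bigl(\Kor(G_N)\bigr).
\end{equation}
The maps $\Kor(G)\to\Kor(G_N)$ need not be surjective.

\begin{prop}\label{component}
If $G\in\APL$ then $\Kor(G)=\Kor(G_0)$.
\end{prop}
\begin{proof}
We have $\Kor(G_0)\le\Kor(G)\le G_0$ by \ref{known}(a). A representation
$\rho$ of $G_0$ kills $G_0\cap N$ for some $N\in\mathcal N$. Lift a basis
of the Lie algebra of $G_N$ to one-parameter subgroups of $G$, using
\ref{Apro}. Their product gives a continuous local section of
$G_0\to(G_N)_0$. This map is thus open and surjective, and $\rho$ comes
from a representation of $(G_N)_0$. The Lie group $G_N$ has finitely many
components. So $\pi_N(\Kor(G))\le\Kor(G_N)=\Kor((G_N)_0)$ by
\ref{known}(b), and $\rho$ kills $\Kor(G)$.
\end{proof}

The next lemma is a variant of the duality for powers of $\ZZ$ studied by
Nunke and Chase, see~\cite{Ch}.

\begin{lemm}\label{free}
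Let $A$ be a closed subgroup of a product of compactly generated abelian
Lie groups. Then $A\cong\RR^I\times\ZZ^J\times C$ for some sets $I,J$ and
some compact group $C$ if, and only if, the abelian group $\Hom(A,\ZZ)$ is
free.
\end{lemm}
\begin{proof}
We have $\Hom(\RR^I\times\ZZ^J\times C,\ZZ)\cong\ZZ^{(J)}$, so the
condition is necessary. Conversely, let $(d_j)_{j\in J}$ be a basis of
$D=\Hom(A,\ZZ)$. The $d_j$ take integer values, so a real linear relation
among them would yield an integral one. They can therefore be extended, by
a family $(v_i)_{i\in I}$, to a basis of the real vector space
$V=\Hom(A,\RR)$.

The natural map $V\to\Hom(A,\TT)$ has kernel $D$ and divisible image. Let
$B$ be a complement of this image, and let $C$ be the compact dual of the
discrete group $B$. Evaluation of the $v_i$, the $d_j$ and the elements of
$B$ defines a continuous homomorphism
\[
  \Phi\colon A\to P:=\RR^I\times\ZZ^J\times C .
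\]
The character group of $P$ is $\RR^{(I)}\oplus\TT^{(J)}\oplus B$, and
$\Phi$ maps it bijectively onto $(V/D)\oplus B=\Hom(A,\TT)$. Injectivity
shows that $\Phi(A)$ is dense: apply Pontryagin duality to the projections
of $P$ onto the groups $\RR^k\times\ZZ^l\times C$.

Every element of $\Hom(A,\TT)$ and of $V$ factors continuously through
$\Phi$. By assumption, $A$ is a closed subgroup of a product of copies of
$\RR$ and $\TT$. This inclusion thus factors through $\Phi$, and so $\Phi$
is a topological embedding. As $A$ is complete, $\Phi(A)$ is closed, and
$\Phi(A)=P$.
\end{proof}

Let $L$ be a connected Lie group, with Lie algebra $\mathfrak l$ and
solvable radical $\mathfrak r$. Let $S_L$ be the simply connected group
with Lie algebra $\mathfrak l/\mathfrak r$. A Levi subalgebra determines a
homomorphism $S_L\to L$, and by restriction a homomorphism
\[
  \iota_L\colon\Kor(S_L)\to\Kor(L).
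\]
Two Levi subalgebras are conjugate under the radical of $L$, and $\Kor(L)$
is central. So $\iota_L$ does not depend on the choice. The following is
essentially contained in~\cite{Ho}.

\begin{lemm}\label{Lie}
Let $B_L$ be the closure of the image of $\iota_L$. Then $\Kor(L)/B_L$ is
compact.
\end{lemm}
\begin{proof}
Let $T$ be the largest central torus of $L/B_L$, and put $M=(L/B_L)/T$. The
preimage of a central torus of $M$ is compact, connected and solvable. It
is thus a torus, and central because it is normal. So $M$ has no
non-trivial central torus.

Every representation of $S_L$ factors through the simply connected complex
group with the complexified Lie algebra. That group is linear, and so is
$S_L/\Kor(S_L)$. A Levi subgroup of $M$ is a quotient of $S_L/\Kor(S_L)$ by
a discrete central subgroup. By \ref{ALie} this Levi subgroup is linear,
and then $M$ is linear. Therefore $\Kor(L)/B_L=\Kor(L/B_L)\le T$.
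\end{proof}

\begin{theo}\label{proLie}
The classes $\Kor(\APL)$ and $\Kor(\CPL)$ coincide. They consist precisely
of the groups $\RR^I\times\ZZ^J\times C$, where $I$ and $J$ are arbitrary
sets and $C$ is a compact abelian group.
\end{theo}
\begin{proof}
By \ref{component} and \ref{known}(c) it suffices to show that $A=\Kor(G)$
has this form if $G\in\CPL$. By \eqref{limit}, $A$ is a closed subgroup of
$\prod_N\Kor(G_N)$. In view of \ref{known}(b) and \ref{free}, we have to
show that $\Hom(A,\ZZ)$ is free.

Put $Y_N=\Kor(S_{G_N})$. This is the product of the groups $\Kor(S)$, where
$S$ runs over the simple factors of $S_{G_N}$. Each of them is a finitely
generated discrete abelian group. For $M\le N$ the surjection $G_M\to G_N$
induces a map $S_{G_M}\to S_{G_N}$, which is the projection onto a
subproduct of the simple factors. So the limit $Y=\varprojlim Y_N$ is a
product of finitely generated discrete abelian groups, and it maps onto
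each $Y_N$. In particular, $\Hom(Y,\ZZ)$ is a direct sum of free abelian
groups.

A Levi subalgebra for $G_M$ maps onto one for $G_N$. Since the maps
$\iota_{G_N}$ do not depend on choices, they are compatible with the
projections. By \eqref{limit} they combine to a continuous homomorphism
$\iota\colon Y\to A$.

Suppose that $f\in\Hom(A,\ZZ)$ satisfies $f\circ\iota=0$. The kernel of $f$
is open. So it contains $A\cap\pi_N^{-1}(U)$ for some $N\in\mathcal N$ and
some identity neighborhood $U$ in $G_N$. Thus $f$ induces a continuous
homomorphism on the subgroup $\pi_N(A)$ of $G_N$, and this extends to the
closure $A_N\le\Kor(G_N)$ of $\pi_N(A)$. The extension vanishes on
$\pi_N(\iota(Y))=\iota_{G_N}(Y_N)$, and hence on $B_{G_N}$. The quotient
$A_N/B_{G_N}$ is compact by \ref{Lie}, so $f=0$.

We have shown that $\Hom(A,\ZZ)$ embeds in the free abelian group
$\Hom(Y,\ZZ)$. It is therefore free.
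\end{proof}

\begin{coro}\label{closure}
The class $\Kor(\CPL)$ is closed under completions of Hausdorff quotients,
but not under closed subgroups.
\end{coro}
\begin{proof}
Let $D$ be a closed subgroup of $P=\RR^I\times\ZZ^J\times C$. There are
arbitrarily small closed subgroups $N\le P$ such that $P/N$ is a compactly
generated Lie group. Given a zero neighborhood $U$, choose such an $N$ and
a symmetric zero neighborhood $W$ with $W+W+N\subseteq U$. Then
$W+\overline{D+N}\subseteq U+D$. So $P/D$ embeds topologically in
$\prod_NP/\overline{D+N}$, and its completion $A$ is a closed subgroup of
this product. As $P$ has dense image in $A$, the group $\Hom(A,\ZZ)$ embeds
in $\Hom(P,\ZZ)$. Now \ref{free} and \ref{proLie} give $A\in\Kor(\CPL)$.

For the second assertion we use a familiar example, cf.~\cite[Ch.\,5]{HM}.
Let $X\cong\ZZ^{\NN}$ be the group of all abstract homomorphisms
$\ZZ^{(\NN)}\to\ZZ$. Embed $\ZZ^{(\NN)}$ in $\ZZ^X\in\Kor(\CPL)$ by
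evaluation, and let $A$ be the closure of the image. Restriction
$\Hom(A,\ZZ)\to X$ is injective by density, and the coordinate functions
show that it is surjective. By Baer's theorem $X$ is not free, so
$A\notin\Kor(\CPL)$.
\end{proof}

\section{Open questions}\label{open}

\begin{prob}
Is there a locally compact group $K\in\Kor(\LCG)$ with $H(K)\ne K$?

\smallskip\noindent\emph{Comments.} By \ref{general}, the quotient
$K/H(K)$ would be abelian, and $K$ would not be open in the ambient group.
An admissible homomorphism of $\Aut(K)$ need not be continuous on that
group, so \ref{necessary}(a) does not apply. If there is no such $K$, then
\ref{criterion} describes all of $\Kor(\LCG)$.
\end{prob}

\begin{prob}
Which groups are finite residuals of finitely presented groups?

\smallskip\noindent\emph{Comments.} The condition in \ref{fg} is necessary.
Our proof of sufficiency uses infinitely many relators that converge to
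$1$ in the profinite topology, and gives no information here.
\end{prob}

\section{Appendix: results used}\label{appendix}

\begin{theo}[Jordan, Mal'tsev; see~\cite{We}]\label{Alinear}
For each $d$, only finitely many alternating groups embed in
$\GL_d(\CC)$. Finitely generated subgroups of $\GL_d(\CC)$ are residually
finite.
\end{theo}

\begin{theo}[M.~Hall~\cite{Ha}, Gruenberg~\cite{Gr}, Baumslag~\cite{Ba}]\label{Afree}
Every finitely generated subgroup of a free group, in particular the
trivial one, is an intersection of subgroups of finite index. Free products
of residually finite groups are residually finite. The automorphism group
of a finitely generated residually finite group is residually finite.
\end{theo}

\begin{theo}\label{Asmall}
Let $F$ be free of finite rank, let $r_1,r_2,\dots$ satisfy $C'(1/6)$, let
$N$ be their normal closure, and put $Q=F/N$. We assume that no $r_i$ is a
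proper power or is conjugate to $r_j^{\pm1}$ for $j\ne i$.
\begin{enumerate}
\item \textup{(Lyndon; see~\cite[III.10, V.13]{LS})} The $\ZZ Q$-module
  $N/N'$ is free on the classes of the $r_i$.
\item \textup{(Wise~\cite{Wi}, Agol~\cite{Ag})} If there are only finitely
  many $r_i$ then $Q$ is residually finite.
\end{enumerate}
\end{theo}

\begin{theo}[Mal'tsev, Nahlus; see~{\cite[10.1, 10.2]{St}}]\label{ALie}
The quotient of a linear connected semisimple Lie group by a discrete
central subgroup is linear. A connected Lie group is linear if it has a
linear Levi subgroup and no non-trivial central torus.
\end{theo}

The second sentence is a special case of Nahlus' criterion. Here
\emph{linear} means that there is a faithful representation.

\begin{theo}[Hofmann and Morris~{\cite[Ch.\,3, 4]{HM}}]\label{Apro}
A topological group $G$ is a pro-Lie group precisely if it is complete and
each identity neighborhood contains a closed normal subgroup $N$ such that
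$G/N$ is a Lie group. In that case these subgroups form a filter basis,
$G=\varprojlim G/N$, closed subgroups of $G$ are pro-Lie groups, and every
one-parameter subgroup of $G/N$ lifts to $G$.
\end{theo}

\end{document}
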